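\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bs}{\backslash}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fd}{\mathfrak d}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fo}{\mathfrak o}
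\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fr}{\mathfrak r}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\Fz}{\mathfrak z}

\begin{document}

\title[The Ginzburg-Rallis trace formula]{A short proof of the geometric side of the local trace formula for the Ginzburg-Rallis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan established the geometric side of a local relative trace formula for the Ginzburg-Rallis model over a $p$-adic field, and deduced multiplicity one over supercuspidal Vogan packets. We give a short proof of both theorems in full generality. An average over a small compact open subgroup replaces the comparison with Arthur's truncation, and a change of variables turns the formula on the group into a special case of the formula on the Lie algebra.
\end{abstract}

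\maketitle
\tableofcontents

\section{Introduction and Main Result}

\subsection{The Ginzburg-Rallis model}
In \cite{GR00}, Ginzburg and Rallis tied the central value of the exterior cube $L$-function of $\GL_6$ to a period on $\GL_6$ and its quaternionic inner forms. The local problem attached to this period is an analogue of the local Gan-Gross-Prasad conjecture. It is set up as follows.

Let $F$ be a finite extension of $\mathbb Q_p$, let $\psi$ be a nontrivial character of $F$, and let $D$ be the quaternion division algebra over $F$. Take $B=M_2(F)$ or $B=D$, and put $G=\GL_3(B)$, with center $Z=F^\times$. All traces and determinants are reduced. Let $P=MU$ be the group of block upper triangular matrices, embed $H=B^\times$ diagonally in $M=(B^\times)^3$, and put $R=H\ltimes U$. Given $a,b\in F^\times$ and a character $\chi$ of $F^\times$, define two characters of $R$ by
$$\xi(hu)=\psi(a\tr u_{12}+b\tr u_{23}),\qquad \sigma(hu)=\chi(\det h).$$
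For an irreducible smooth representation $\pi$ of $G$ with central character $\chi^2$, put $m(\pi)=\dim\Hom_R(\pi,\sigma\otimes\xi)$.

\begin{conj}[Jiang, \cite{J08}]
Let $\pi$ be an irreducible generic representation of $\GL_6(F)$ with central character $\chi^2$, and let $\pi_D$ be its Jacquet-Langlands transfer to $\GL_3(D)$, or zero if there is none. Then $m(\pi)+m(\pi_D)=1$.
\end{conj}

\subsection{Main results}
We reprove the two main theorems of \cite{Wan1}. The first is a trace formula. For a strongly cuspidal function $f$ on $G$, with central character $\chi^2$ and compact support modulo $Z$, put
\begin{equation}\label{kernel}
K_f(g)=\int_{Z\bs R}f(g^{-1}rg)\,\sigma(r)^{-1}\xi(r)\,dr .
\end{equation}
The formula says that
$$\lim_{N\to\infty}\int_{R\bs G}K_f(g)\kappa_N(g)\,dg=I(\theta_f).$$
Here the $\kappa_N$ are truncation functions, and $I(\theta_f)$ is an integral of regular germs of the quasi-character attached to $f$. The precise statement is Theorem \ref{group}. The second theorem is its application.

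\begin{thm}[Wan]\label{main}
For every irreducible supercuspidal representation $\pi$ of $\GL_6(F)$ with central character $\chi^2$, we have $m(\pi)+m(\pi_D)=1$.
\end{thm}

The proof in \cite{Wan1} follows Waldspurger \cite{W10}. It localizes at each semisimple element, passes to the Lie algebra, and takes a Fourier transform. It then shows that $\kappa_N$ can be exchanged for Arthur's truncation. This exchange is the long step (Section 9 and Appendix A there), and split elements need a further case analysis.

The extension to tempered representations \cite{Wan2} uses the geometric side from \cite{Wan1}. The unitary analogue \cite{WZ} follows Beuzart-Plessis \cite{BP}, where the spectral side is also an input. The general formula of \cite{BW} covers Whittaker inductions of coregular symmetric pairs, and $H\bs M$ is not symmetric. For recent results on induced representations, see \cite{Wang}.

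\subsection{Organization of the paper and remarks on the proofs}
Three observations shorten the proof. We have not found them in the literature.

\begin{enumerate}
\item \emph{No truncations need be compared.} After a Fourier transform, the integral lives on a region of $G$ where every function on $R\bs G/K$ is left invariant under one small compact open subgroup. Averaging over that subgroup turns a measure on a slice into a test function. The ordinary local trace formula then gives the answer at once (Section \ref{average}).
\item \emph{The group formula is a case of the Lie algebra formula.} The group $G$ is open in $M_3(B)$, and a substitution in $M$ matches the two kernels (Section \ref{linear}).
\item \emph{Split elements are handled by algebra.} Their contribution vanishes because a quaternion algebra which splits over an extension of odd degree is split (Section \ref{splitsec}).
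\end{enumerate}

The remaining ideas have earlier sources. The Fourier transform to a slice, the homogeneity argument at the center and the deduction of Theorem \ref{main} come from \cite{W10} and \cite{Wan1}. The slice and its characteristic polynomials appear in \cite[\S8]{Wan1}. Lemma \ref{siegel} is an explicit form of the weak Cartan decomposition and the wavefront lemma; see \cite{SV}, \cite{BP} and \cite{Wan2}. Lemma \ref{vanish}, and the idea that a compact average makes the conjugation integral of a cusp form converge, go back to Harish-Chandra \cite{HC70}. Proposition \ref{support}, Lemma \ref{jacobian} and the test function of Section \ref{ellsec} are modelled on arguments of \cite{BP}.

No result about the Ginzburg-Rallis model is quoted, not even the bound $m(\pi)\le1$. The outside results used concern $G$ alone, and are stated in Sections \ref{prelim} and \ref{mult}.

Section \ref{statement} states the trace formula, and Section \ref{mult} deduces Theorem \ref{main}. Section \ref{conv} proves convergence and reduces to the Lie algebra. Section \ref{transfer} computes the distribution on the Fourier side, and Section \ref{final} converts the result into germs.

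\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Let $\Fo$, $\varpi$ and $q$ be the ring of integers, a uniformizer and the residue cardinality of $F$. We extend $|\cdot|$ to $\overline F$. In Sections \ref{prelim}, \ref{fund}, \ref{cpt} and \ref{transfer} we also allow $B=F$. This is the Whittaker model of $\GL_3$, which we need over quadratic extensions of $F$.

Conjugation by the center of $M$ permutes the pairs $(a,b)$ transitively. It changes neither $m(\pi)$ nor the integral of $K_f$ over $R\bs G$, so we take $a=b=1$.

Lie algebras are denoted by Gothic letters. They are subspaces of $\Fg=M_3(B)$, and $\Fr$ is an associative algebra with unit group $R$. The subscript $0$ denotes the trace zero part. Write $p_X$ for the reduced characteristic polynomial of $X$, and put
$$\langle X,Y\rangle=\tr(XY),\qquad {}^gf(X)=f(g^{-1}Xg),\qquad (\varphi,f)=\int_\Fg\varphi f .$$
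Let $\CO_B$ be the standard maximal order of $B$. Put $L_n=\varpi^nM_3(\CO_B)$ and $K=\GL_3(\CO_B)$. Let $\|\cdot\|$ be the norm with unit ball $L_0$, and put $\hgt(g)=\log_q(\|g\|\,\|g^{-1}\|)$.

\subsection{Measures}
Fourier transforms are taken with respect to $\psi(\langle X,Y\rangle)$. Subspaces on which the form is nondegenerate carry the self-dual measure, and $\Fr$ carries any Haar measure. The unit group of an algebra carries the measure $dX/|\det(Y\mapsto XY)|$, and quotients carry quotient measures. Both sides of the trace formula are proportional to the measure on $Z\bs G$ and independent of the other choices.

Let $\Gamma$ be the set of regular semisimple conjugacy classes in $\Fg_0$, with the measure
$$\int_\Gamma\phi=\sum_T|W(G,T)|^{-1}\int_{\Ft_0}\phi(Y)D^G(Y)^{1/2}\,dY .$$
Here $T$ runs over the classes of maximal tori, and $D^G$ is the absolute value of the Weyl discriminant.

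\subsection{Quasi-characters}
The following facts are in \cite{HC99}, \cite[\S4]{W10} and \cite[\S4]{BP}. For a nilpotent orbit $\CO$, let $\hat j(\CO,\cdot)$ be the function representing the Fourier transform of its canonical measure. A \emph{quasi-character} on $\Fg$ is an invariant function $\theta$ on the regular semisimple set such that, near each semisimple $x$,
$$\theta(x+X)=\sum_{\CO\subset\Fg_x}c_{\theta,\CO}(x)\,\hat j(\CO,X)\qquad(X\in\Fg_x\text{ small}).$$
On $G$ one uses $x\exp X$ in place of $x+X$. Characters of irreducible representations are quasi-characters, and so are the $\hat j(\CO,\cdot)$. The function $(D^G)^{1/2}\theta$ is locally bounded. We call $\theta$ \emph{compactly supported} if it vanishes for $p_X$ outside a compact set. For $\lambda\in F^\times$ we have
\begin{equation}\label{homog}
\hat j(\CO,\lambda X)=|\lambda|^{-\dim\CO/2}\,\hat j(\CO,X).
\end{equation}
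If $G$ is split and $\CO$ is regular, $\hat j(\CO,\cdot)$ is supported on the split classes.

If $G_x$ is quasi-split, it has a unique regular nilpotent orbit, and we write $c_\theta(x)$ for its coefficient. Otherwise we put $c_\theta(x)=0$. In the first case let $T_x$ be a maximal torus in a Borel subgroup of $G_x$. By \cite[Proposition 4.5.1]{BP}, on the group and on the Lie algebra alike,
\begin{equation}\label{limit}
c_\theta(x)=|W(G_x,T_x)|^{-1}\lim_{y\to x}D^{G_x}(y)^{1/2}\theta(y),
\end{equation}
where $y$ runs over the regular elements of $T_x$, respectively $\Ft_x$.

\subsection{Strongly cuspidal functions}
A function $f\in C_c^\infty(\Fg)$ is \emph{strongly cuspidal} if $\int_{\Fn_Q}f(X+Y)\,dY=0$ for all proper parabolic subgroups $Q=M_QN_Q$ and all $X\in\Fm_Q$. On $G$ the condition is $\int_{N_Q}f(xn)\,dn=0$ for $x\in M_Q$. Waldspurger \cite[\S5]{W10} attaches to $f$ a function $\theta_f$, defined by weighted orbital integrals. It is normalized so that $\theta_f(X)=\int_{Z\bs G}f(g^{-1}Xg)\,dg$ for regular elliptic $X$.

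Two properties are immediate from the definitions. A function $f\in C_c^\infty(G)$ is strongly cuspidal on $G$ if and only if its extension by zero is strongly cuspidal on $\Fg$, and the two functions $\theta_f$ agree. Also, if $\alpha$ is a locally constant function of $p_X$, then $\alpha f$ is strongly cuspidal with $f$, and $\theta_{\alpha f}=\alpha\theta_f$.

\begin{thm}\label{known}
Let $f\in C_c^\infty(\Fg)$ be strongly cuspidal.
\begin{enumerate}
\item $\theta_f$ is a compactly supported quasi-character, and every compactly supported quasi-character on $\Fg$ has this form. The function $\theta_f$ is also a quasi-character on $G$ if $f\in C_c^\infty(G)$.
\item $\hat f$ is strongly cuspidal, and $\theta_{\hat f}$ is the Fourier transform of $\theta_f$.
\item For all $\varphi\in C_c^\infty(\Fg)$, we have $(\varphi,\theta_f)=\int_{Z\bs G}(\varphi,{}^gf)\,dg$.
\end{enumerate}
\end{thm}

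For (1) and (2) see \cite[Corollaire 5.9, \S6.1, Proposition 6.4]{W10}. Part (3) is the geometric side of the local trace formula \cite{Ar91,W95} with one strongly cuspidal argument, as stated in \cite[\S5.5]{BP}. Its integrand has compact support, in the following quantitative sense.

\begin{lem}\label{vanish}
There is $c>0$ with the following property. Let $n\ge1$, and let $f$ and $\varphi$ be supported in $L_{-n}$ and invariant under translation by $L_n$. If $f$ is strongly cuspidal and $\hgt(g)>cn$, then $(\varphi,{}^gf)=0$.
\end{lem}

\begin{proof}
The hypotheses are stable under conjugation by $K$. By the Cartan decomposition we may assume that $g$ is diagonal. If $\hgt(g)>cn$ with $c$ large, there is a maximal parabolic subgroup $Q$ containing the diagonal such that $\Ad(g)$ maps $\Fn_Q\cap L_0$ into $L_{2n}$, and $\Ad(g^{-1})$ maps $\bar\Fn_Q\cap L_0$ into $L_{2n}$. Write $X=\bar Y+X_0+Y$ in $\bar\Fn_Q\oplus\Fm_Q\oplus\Fn_Q$. Then
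$$\varphi(gXg^{-1})f(X)=\varphi(g(\bar Y+X_0)g^{-1})\,f(X_0+Y),$$
because $\bar Y$ and $gYg^{-1}$ lie in $L_n$ whenever either side is nonzero. The integral of the right side over $Y$ is zero.
\end{proof}

We also need a standard expression for the regular germ.

\begin{lem}\label{kostant}
If $G$ is split and $\theta$ is a compactly supported quasi-character on $\Fg$, then $\int_\Fz c_\theta(z)\,dz=\int_\Gamma\hat\theta$.
\end{lem}

\begin{proof}
The left side is the regular coefficient at $0$ of the function $\theta^\flat(X)=\int_\Fz\theta(z+X)\,dz$ on $\Fg_0$. The Fourier transform of $\theta^\flat$ is $\hat\theta|_{\Fg_0}$. Fourier inversion and Weyl's integration formula give
$$\theta^\flat(X)=\int_\Gamma\hat\theta(Y)\,\hat j(Y,-X)\,dY,$$
where $\hat j(Y,\cdot)$ is the Fourier transform of the normalized orbital integral at $Y$. For $Y$ in a compact set and $X$ small, $\hat j(Y,X)=\sum_\CO s_\CO(Y)\hat j(\CO,X)$, where the $s_\CO$ are the Shalika germs \cite{HC99}. For a general linear group the regular germ is the constant $1$ \cite{Sh89}.
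\end{proof}

\section{Statement of the Trace Formula}\label{statement}

\subsection{The ingredients of the formula}
Let $B=M_2(F)$ or $D$. For each isomorphism class of quadratic extensions $E/F$, fix an embedding $E\subset B$ and put $T_E=E^\times\subset H$. For $t\in E\smallsetminus F$, the centralizer of $t$ in $G$ is $G_E=\GL_3(E)$. Let $D^H(t)=|1-t/\bar t|^2$ be the discriminant of $H$, and put
$$\Delta(t)=|\det(1-\Ad(t)^{-1})_{\Fu/\Fu_t}|=D^H(t)^3 .$$
For a quasi-character $\theta$ on $G$ with central character $\chi^2$, define
$$I(\theta)=c_\theta(1)+\sum_E\frac1{2\vol(Z\bs T_E)}\int_{Z\bs T_E}c_\theta(t)D^H(t)\Delta(t)\sigma(t)^{-1}\,dt .$$
The first term is zero when $B=D$. This is the expression of \cite[\S5]{Wan1}, where the measure $\nu(T)\,dt$ gives $Z\bs T$ mass one.

\subsection{The main theorem}
\begin{thm}[{Wan, \cite[Theorems 5.4 and 5.5]{Wan1}}]\label{group}
Let $f$ be a locally constant, strongly cuspidal function on $G$, with central character $\chi^2$ and compact support modulo $Z$. Then $K_f$ has compact support on $R\bs G$, the integrals in $I(\theta_f)$ converge absolutely, and
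$$J(f):=\int_{R\bs G}K_f(g)\,dg=I(\theta_f).$$
In particular $\lim_N\int_{R\bs G}K_f\,\kappa_N=I(\theta_f)$ for any functions $\kappa_N$ which are eventually equal to $1$ on each compact subset of $R\bs G$.
\end{thm}

\subsection{The Lie algebra case}
Put
$$\Xi=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad\Sigma=\Xi+\Fr^\perp\subset\Fg_0 .$$
The linear form $\langle\Xi,\cdot\rangle$ on $\Fr$ is $R$-invariant, so $\Sigma$ is stable under $R$. For strongly cuspidal $f\in C_c^\infty(\Fg)$, define
\begin{equation}\label{poisson}
k_f(g)=\int_\Fr{}^gf(X)\psi(\langle\Xi,X\rangle)\,dX=\int_\Sigma{}^g\hat f(Y)\,dY .
\end{equation}
The second equality is Poisson's formula, with the measure on $\Fr^\perp$ dual to the measure on $\Fg/\Fr$. Put $J^\Lie(f)=\int_{R\bs G}k_f$. These definitions also make sense for $B=F$. For $B$ a quaternion algebra and $\theta$ a compactly supported quasi-character on $\Fg$, put
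$$I^\Lie(\theta)=\int_\Fz c_\theta(z)\,dz+\sum_E\frac1{2\vol(Z\bs T_E)}\int_Ec_\theta(t)\,|t-\bar t|^8\,dt .$$

These integrals converge absolutely. Indeed, $c_\theta$ is locally constant on $E\smallsetminus F$, so only the center matters. Let $\omega_k$ be the set of $X\in\Fg_0$ whose eigenvalues have absolute value at most $q^{-k}$. By compactness there are $c_\CO\in C_c^\infty(\Fz)$ such that, for $k$ large,
\begin{equation}\label{center}
\theta(z+X)=\sum_\CO c_\CO(z)\,\hat j(\CO,X)\qquad(z\in\Fz,\ X\in\omega_k).
\end{equation}
If $\CO$ is regular, $\hat j(\CO,\cdot)$ vanishes near each $t\in E\smallsetminus F$. Otherwise $\dim\CO\le28$. By \eqref{homog} and \eqref{limit}, the function $c_{\hat j(\CO,\cdot)}(t)|t-\bar t|^8$ on the line $E\cap\Fg_0$ is homogeneous of degree $14-\dim\CO/2\ge0$. So the integrands are bounded.

\begin{thm}\label{lie}
For every strongly cuspidal $f\in C_c^\infty(\Fg)$, the function $k_f$ has compact support on $R\bs G$, and $J^\Lie(f)=I^\Lie(\theta_f)$.
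\end{thm}

\section{Proof of Theorem \ref{main}}\label{mult}
In this section we assume Theorem \ref{group}.

\begin{prop}\label{formula}
If $\pi$ is an irreducible supercuspidal representation of $G$ with central character $\chi^2$, then $m(\pi)=I(\theta_\pi)$.
\end{prop}

\begin{proof}
After an unramified twist, $\chi$ and $\pi$ are unitary. Let $v$ be a unit vector, $f(x)=\langle\pi(x)v,v\rangle$, and $d$ the formal degree of $\pi$. Then $f$ is strongly cuspidal. Theorem \ref{known}(3) and Schur orthogonality give $\theta_\pi=d\,\theta_f$, as in \cite{Ar87}. To apply that theorem, multiply $f$ by a cutoff in $\det$ equal to $1$ on the support of $\varphi$.

Put $\eta=\sigma\otimes\xi^{-1}$. A supercuspidal representation splits off as a direct factor of the category of smooth representations with its central character. So $e=d\bar f$ acts on $\Ind_R^G\eta$ as an idempotent, of rank
$$\dim\Hom_G(\pi,\Ind_R^G\eta)=\dim\Hom_R(\pi,\eta)=m(\pi).$$
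Its kernel is $\CK(x,y)=d\int_{Z\bs R}\bar f(x^{-1}ry)\eta(r)\,dr$, and $\CK(x,x)=d\,\overline{K_f(x)}$. As $e$ is a self-adjoint idempotent, $\CK(x,x)=\int_{R\bs G}|\CK(x,y)|^2dy$. Since $K_f$ has compact support, $\CK$ has compact support modulo $R\times R$. Hence $e$ has finite rank, equal to its trace, and $m(\pi)=d\,J(f)=I(\theta_\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{DKV84}, $\pi_D$ is supercuspidal, and $\theta_\pi=-\theta_{\pi_D}$ on regular elements with the same characteristic polynomial. Apply \eqref{limit} to the torus $(E^\times)^3\subset\GL_3(E)$, which lies in both groups. We get $c_{\theta_\pi}(t)=-c_{\theta_{\pi_D}}(t)$ for $t\in E\smallsetminus F$. Proposition \ref{formula} therefore gives $m(\pi)+m(\pi_D)=c_{\theta_\pi}(1)$. This coefficient is the dimension of the space of Whittaker functionals on $\pi$ \cite{Rod75,MW87,Var14}, which is $1$ for supercuspidal $\pi$ \cite{GK75}.
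\end{proof}

\section{Convergence and Linearization}\label{conv}

\subsection{A fundamental set}\label{fund}
We choose a maximal split torus $A$ and a minimal parabolic subgroup $P^-\supset A$, with unipotent radical $N^-$.

If $B$ is $F$ or $D$, let $A$ be the center of $M$ and $P^-$ the block lower triangular group. If $B=M_2(F)$, let $\ell_1,\ell_2,\ell_3$ be the lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$. Choose $k_i\in\GL_2(\Fo)$ whose first column spans $\ell_i$. Let $A$ consist of the elements of $M$ with blocks $k_i\diag(\alpha_i,\beta_i)k_i^{-1}$. Let $P^-$ consist of the block lower triangular matrices whose $i$-th diagonal block preserves $\ell_i$.

Since only scalars preserve three lines, in all cases $\Fr+\Fp^-=\Fg$ and $\Fr\cap\Fn^-=0$. Taking orthogonals, we obtain
\begin{equation}\label{transverse}
\Fa+\Fp^-=\Fg,\qquad\Fa\cap\Fn^-=0\qquad\text{for }\Fa=\Fr\text{ and }\Fa=\Fr^\perp .
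\end{equation}
Let $A^+$ be the set of $a\in A$ with $|\alpha(a)|\ge1$ for all roots $\alpha$ in $\Fn^-$. For $a\in A^+$, the map $\Ad(a^{-1})$ preserves $\Fp^-\cap L_n$, and $\Ad(a)$ preserves the image of $L_n$ in $\Fg/\Fn^-$. Finally put
$$G_n=\{umk:\ u\in U,\ m\in M,\ k\in K,\ m^{-1}\Xi m\in L_{-n}\}.$$

\begin{lem}\label{siegel}
\begin{enumerate}
\item For each $n$ there is a compact $C\subset G$ with $G_n\subset RA^+C$.
\item For each $n$, the sets $\Fr\cap aL_{-n}a^{-1}$ and $\Sigma\cap aL_{-n}a^{-1}$ are bounded uniformly in $a\in A^+$.
\item Let $C_1\subset R$ and $C\subset G$ be compact. There is a compact open subgroup $K_0$ of $G$ such that $K_0g\subset RgK$ for all $g\in C_1A^+C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The condition on $m=\diag(m_1,m_2,m_3)$ is that $m_2^{-1}m_1$ and $m_3^{-1}m_2$ are bounded. If $B$ is $F$ or $D$, then $M/A$ is compact and the claim follows.

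Let $B=M_2(F)$. The lattices $m_i\Fo^2$ give three vertices of the tree of $\mathrm{PGL}_2(F)$. Using $H$, move their median to the class of $\Fo^2$. Every vertex has at least three neighbours, so the paths from the median to the three vertices extend to rays which meet only at the median. The ends of these rays are three lines which are distinct modulo $\varpi$. The group $\GL_2(\Fo)$ is transitive on such triples, so we may assume that they are the $\ell_i$. Modulo $M\cap K$ on the right, we then have $m_i=k_i\diag(\alpha_i,\beta_i)$ with $|\beta_i|\le|\alpha_i|$.

The lower left entry of $m_{i+1}^{-1}m_i$ is a unit times $\alpha_i/\beta_{i+1}$, so this ratio is bounded. As $A^+$ is defined by
$$|\beta_1|\le|\alpha_1|\le|\beta_2|\le|\alpha_2|\le|\beta_3|\le|\alpha_3|,$$
the claim follows.

(2) These sets have uniformly bounded image in $\Fg/\Fn^-$. By \eqref{transverse}, $\Fr$ and $\Sigma$ embed in $\Fg/\Fn^-$.

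(3) Choose $j\ge1$ with $x^{-1}(1+L_j)x\subset K$ for all $x\in C$. By \eqref{transverse}, $R\cdot(P^-\cap(1+L_j))$ is a neighbourhood of $1$. Choose $K_0$ so that it contains $r^{-1}K_0r$ for all $r\in C_1$. Let $g=rax\in C_1A^+C$ and $k\in K_0$, and write $r^{-1}kr=r'p$ accordingly. Then
$$kg=rr'ax\cdot x^{-1}(a^{-1}pa)x\in RgK,$$
since $a^{-1}pa\in1+L_j$.
\end{proof}

\subsection{Compact support of the kernel}\label{cpt}
\begin{prop}\label{support}
Let $\mathcal A$ be $\Fr$ or $\Sigma$, and let $w$ be a locally constant function on $\mathcal A$. Fix an integer $n_0$ and a compact set $C\subset G$. There is $c>0$ with the following property. If $f$ is strongly cuspidal, supported in $L_{-n_0}$ and invariant under $L_n$, where $n\ge1$, then
$$\int_{\mathcal A}w(X)\,{}^{ax}f(X)\,dX=0\qquad(a\in A^+,\ x\in C,\ \hgt(a)>cn).$$
\end{prop}

\begin{proof}
Replacing $f$ by ${}^xf$ changes $n_0$ and $n$ by bounded amounts, so assume $x=1$. By Lemma \ref{siegel}(2), a fixed compact open set $\mathcal A_0\subset\mathcal A$ contains the support of ${}^af|_{\mathcal A}$ for all $a\in A^+$. Moreover ${}^af$ is invariant under $\Fp^-\cap L_n$. So the integral equals $(\varphi,{}^af)$, where $\varphi$ is the convolution of the measure $w1_{\mathcal A_0}dX$ with the Haar probability measure of $\Fp^-\cap L_n$. By \eqref{transverse}, $\varphi$ is a function invariant under $L_{n+O(1)}$, and its support is bounded. Apply Lemma \ref{vanish}.
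\end{proof}

Every element of $\Sigma$ lies in $\Xi+\Fp$, and $\Sigma$ is stable under $U$. Therefore
\begin{equation}\label{Gn}
Y\in\Sigma,\quad g^{-1}Yg\in L_{-n}\quad\Longrightarrow\quad g\in G_n .
\end{equation}
So $k_f$ vanishes outside some $G_n$, by \eqref{poisson}. Lemma \ref{siegel}(1) and Proposition \ref{support} now show that $k_f$ has compact support on $R\bs G$.

\subsection{From the group to the Lie algebra}\label{linear}
\begin{prop}
Theorem \ref{lie} implies Theorem \ref{group}.
\end{prop}

\begin{proof}
\emph{The characters of the center.} Write $p_x=\lambda^6-c_1\lambda^5+c_2\lambda^4-\cdots$ and put $\nu(x)=c_2/3-c_1^2/9$. Since $p_{hu}=p_h^3$, we have $\nu(hu)=\det h$ on $R$. Define
$$\alpha(x)=\vol(\Fo^\times)^{-1}\chi(\nu(x))^{-1}\quad\text{if }|\nu(x)|\in\{1,q^{-1}\}\text{ and }|\det x|=|\nu(x)|^3,$$
and $\alpha(x)=0$ otherwise. Then $\alpha f\in C_c^\infty(G)$ is strongly cuspidal, and $\int_Z\alpha(zr)\chi(z)^2dz=\sigma(r)^{-1}$ for $r\in R$. Thus it suffices to treat a strongly cuspidal $f\in C_c^\infty(G)$, with $K_f(g)=\int_Rf(g^{-1}rg)\xi(r)\,dr$, and to prove
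\begin{equation}\label{nocenter}
\int_{R\bs G}K_f=\int_Zc_{\theta_f}(z)\,dz+\sum_E\frac1{2\vol(Z\bs T_E)}\int_{T_E}c_{\theta_f}(t)D^H(t)\Delta(t)\,dt .
\end{equation}
By linearity we may assume that $|\det|$ has a constant value $\rho^6$ on the support of $f$.

\emph{The right side.} The eigenvalues of the relevant $z$ and $t$ have absolute value $\rho$. By \eqref{limit}, the germ on the group is $\rho^{-15}$ times the germ on the Lie algebra at $z$, and $\rho^{-6}$ times it at $t$. Also $D^H(t)\Delta(t)=\rho^{-8}|t-\bar t|^8$. The multiplicative measures on $Z$ and $T_E$ contribute $\rho^{-1}$ and $\rho^{-2}$. So the right side of \eqref{nocenter} converges absolutely and equals $\rho^{-16}I^\Lie(\theta_f)$.

\emph{The left side.} On the relevant part of $R$ we have $dr=\rho^{-16}dX$. Hence $K_f=\rho^{-16}\int_\Fh F_h\,dh$ and $k_f=\int_\Fh F'_h\,dh$, where
\begin{align*}
F_h(g)&=\int_\Fu{}^gf(h+Y)\,\psi(\langle\Xi,h^{-1}Y\rangle)\,dY,\\
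F'_h(g)&=\int_\Fu{}^gf(h+Y)\,\psi(\langle\Xi,Y\rangle)\,dY,
\end{align*}
and only $h$ with $|\det h|=\rho^2$ contribute. For $n$ large, $f$ is invariant under right multiplication by $1+L_n$ and under translation by $L_n$. So $F_h(mk)$ and $F'_h(mk)$ vanish unless $\psi(\langle\Xi,\cdot\rangle)$ is trivial on $\Fu\cap mL_nm^{-1}$. This bounds $m^{-1}\Xi m$. In particular $K_f$ vanishes outside some $G_{n'}$. It has compact support on $R\bs G$ by Proposition \ref{support}, applied with $w=\xi\cdot1_{|\det|=\rho^6}$ on $\Fr$.

The element $d_h=\diag(1,h^{-1},h^{-2})$ commutes with $h$, and $\langle\Xi,d_h^{-1}Yd_h\rangle=\langle\Xi,h^{-1}Y\rangle$. Therefore
\begin{equation}\label{twist}
F_h(g)=\delta_P(d_h)\,F'_h(d_h^{-1}g).
\end{equation}
Integrate over $R\bs G$ in the coordinates $g=mk$, with $m=\diag(1,m_2,m_3)$ and measure $\delta_P(m)^{-1}dm\,dk$. Let $\tau_\epsilon(g)$ be $1$ if $|\det m_2^{-1}|\ge\epsilon$ and $|\det m_3^{-1}m_2|\ge\epsilon$, and $0$ otherwise. After $\tau_\epsilon$ is inserted, both $m$ and $h$ range over compact sets. We may therefore integrate first in $m$ and substitute $m\mapsto d_hm$. By \eqref{twist},
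$$\int_{R\bs G}\tau_\epsilon K_f=\rho^{-16}\int_{R\bs G}\tau_{\epsilon/\rho^2}\,k_f .$$
Both kernels have compact support. Taking $\epsilon$ small shows that the left side of \eqref{nocenter} is $\rho^{-16}J^\Lie(f)$.
\end{proof}

\section{Calculation of $J^{\Lie}(f)$}\label{transfer}
Let $\Gamma(\Sigma)\subset\Gamma$ be the set of classes which meet $\Sigma$. The goal of this section is the following proposition.

\begin{prop}\label{principal}
For every strongly cuspidal $f\in C_c^\infty(\Fg)$,
$$J^\Lie(f)=\int_{\Gamma(\Sigma)}\hat\theta_f .$$
\end{prop}

The right side converges absolutely by Theorem \ref{known}.

\subsection{Orbits in $\Sigma$}\label{orbits}
The space $\Fr^\perp$ consists of the block upper triangular matrices whose diagonal blocks have sum zero. Conjugate an element of $\Sigma$ by $u\in U$. There is a unique choice of $u_{12},u_{23}$ which clears the diagonal, and then a unique choice of $u_{13}$ which clears the $(1,2)$ entry. So conjugation gives an isomorphism $U\times\Lambda\simeq\Sigma$, where $\Lambda$ consists of the matrices
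$$Y=\begin{pmatrix}0&0&-X_0\\1&0&-X_1\\0&1&0\end{pmatrix},\qquad p_Y(\lambda)=\det(\lambda^3+X_1\lambda+X_0).$$
The group $H$ acts on $(X_0,X_1)\in B^2$ by simultaneous conjugation.

If $B=F$, then $Y\mapsto p_Y$ identifies $\Lambda$ with the space of monic cubics of trace zero. In this case $\Gamma(\Sigma)=\Gamma$, and we put $\Fd=1$.

Let $B$ be a quaternion algebra. Write $X_i=t_i+X_i'$ with $t_i\in F$ and $\tr X'_i=0$. Then
$$p_Y(\lambda)=(\lambda^3+t_1\lambda+t_0)^2-\phi(\lambda,1),\qquad\phi(x,y)=(xX_1'+yX_0')^2\in F .$$
This formula is an isomorphism between triples $(t_0,t_1,\phi)$, with $\phi$ a binary quadratic form, and monic sextics $p$ of trace zero. Let $\Fd(p)$ be the discriminant of $\phi$. It is a polynomial in the five lower coefficients of $p$, and the same polynomial defines an invariant function $\Fd$ on $\Fg$. If $\Fd(p)\ne0$, the Clifford algebra $B_p$ of $\phi$ is a quaternion algebra, whose isomorphism class is locally constant in $p$.

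\begin{lem}\label{bundle}
Let $\Sigma'=\{Y\in\Sigma:\Fd(Y)\ne0\}$. The map $Y\mapsto p_Y$ makes $\Sigma'$ a locally trivial principal $Z\bs R$-bundle over an open and closed subset of the space of trace zero polynomials with $\Fd\neq0$. If $B$ is a quaternion algebra, this subset is $\{p:B_p\simeq B\}$.
\end{lem}

\begin{proof}
The case $B=F$ is clear. Otherwise, a point of $\Lambda$ above $p$ is the same as an algebra homomorphism $B_p\to B$, which is necessarily an isomorphism. By the Skolem-Noether theorem, these isomorphisms form one free $Z\bs H$-orbit if there are any. The map $(X_0',X_1')\mapsto\phi$ is a submersion at linearly independent pairs, so there are local sections.
\end{proof}

In particular $Z\bs R$ acts properly on $\Sigma'$, and $\Fg_Y\cap\Fr=\Fz$ for $Y\in\Sigma'$.

\begin{lem}\label{jacobian}
On the regular semisimple part of $\Sigma'$, the measure of $\Sigma$ is the product of the measure of $Z\bs R$ along the fibres with the measure of $\Gamma$.
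\end{lem}

\begin{proof}
Let $Y\in\Sigma'$ have centralizer $\Ft$. Put $\Fs=\Ft^\perp$, and let $\Fl\simeq\Fr/\Fz$ be the orthogonal projection of $\Fr$ to $\Fs$. The subspace $\Fl$ is isotropic for the symplectic form $\langle Y,[\cdot,\cdot]\rangle$ on $\Fs$, and has half the dimension of $\Fs$. So $\ad Y$ maps $\Fl$ onto its orthogonal $\Fl^\perp$ in $\Fs$. The sequence
$$0\to\Fl^\perp\to\Fr^\perp\to\Ft_0\to0$$
is exact and compatible with the dual measures, and $\Fr^\perp\to\Ft_0$ is the differential of the map from $\Sigma'$ to $\Gamma$. The maps $\Fl\to\Fl^\perp$ and $\Fs/\Fl\to\Fs/\Fl^\perp$ induced by $\ad Y$ are transposes up to sign. Their Jacobians are thus equal, with product $D^G(Y)$. So each is $D^G(Y)^{1/2}$, which is the density in the measure of $\Gamma$.
\end{proof}

\subsection{Averaging}\label{average}
For a strongly cuspidal $\Phi\in C_c^\infty(\Fg)$, put
$$S(\Phi)=\int_{R\bs G}\int_\Sigma{}^g\Phi(Y)\,dY\,dg .$$
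The outer integrand has compact support by Section \ref{cpt}, and $J^\Lie(f)=S(\hat f)$.

\begin{lem}\label{key}
If $\Fd$ does not vanish on the support of $\Phi$, then $S(\Phi)=\int_{\Gamma(\Sigma)}\theta_\Phi$.
\end{lem}

\begin{proof}
Let $V$ be the compact set of polynomials $p_X$ with $X\in\Fg_0$ in the support of $\Phi$. By Lemma \ref{bundle} there is $\beta\ge0$ in $C_c^\infty(\Sigma')$ with $\int_{Z\bs R}\beta(r^{-1}Yr)\,dr=1$ for all $Y\in\Sigma$ with $p_Y\in V$. Let $\mu$ be the measure $\beta(Y)\,dY$. Let $\kappa$ be the characteristic function of any sufficiently large compact subset of $R\bs G$ which is stable under $K$. Unfolding gives the absolutely convergent integral
\begin{equation}\label{unfold}
S(\Phi)=\int_{Z\bs G}\kappa(g)\,\mu({}^g\Phi)\,dg .
\end{equation}

Suppose that $\mu({}^g\Phi)\ne0$. Then $\Phi(g^{-1}Yg)\neq0$ for some $Y$ in the support of $\beta$. By \eqref{Gn} and Lemma \ref{siegel}(1), $g=rax$ with $r\in R$, $a\in A^+$ and $x$ in a fixed compact set $C$. By Lemma \ref{siegel}(2), $r^{-1}Yr$ lies in a fixed bounded subset of $\Sigma$. Its polynomial lies in $V$, so it lies in a fixed compact subset of $\Sigma'$. The action is proper, so $r$ lies in a fixed compact set modulo $Z$.

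Thus $g\mapsto\mu({}^g\Phi)$ is supported in a set $C_1A^+C$ as in Lemma \ref{siegel}(3). That lemma gives a compact open subgroup $K_0$, independent of $\kappa$, such that $\kappa(kg)=\kappa(g)$ for all $k\in K_0$ and all $g$ in this support. Replace $\kappa(g)$ by $\kappa(kg)$ in \eqref{unfold}, substitute $g\mapsto k^{-1}g$, and average over $k\in K_0$. Average also over a lattice $\Fz_1\subset\Fz$ under which $\Phi$ is invariant. The result is
\begin{equation}\label{smooth}
S(\Phi)=\int_{Z\bs G}\kappa(g)\,(\varphi,{}^g\Phi)\,dg .
\end{equation}
Here $\varphi$ is the image of the product of $\mu$ and two Haar probability measures under
$$\Sigma'\times K_0\times\Fz_1\to\Fg,\qquad(Y,k,z)\mapsto kYk^{-1}+z .$$
This map is a submersion, because the orthogonal of $\Fr^\perp+[\Fg,Y]+\Fz$ is $\Fr\cap\Fg_Y\cap\Fg_0=0$. Hence $\varphi\in C_c^\infty(\Fg)$.

By Lemma \ref{vanish}, $(\varphi,{}^g\Phi)$ has compact support on $Z\bs G$. Enlarging $\kappa$, we may drop it from \eqref{smooth}. Theorem \ref{known}(3), the invariance of $\theta_\Phi$ and Lemma \ref{jacobian} now give
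\[S(\Phi)=(\varphi,\theta_\Phi)=\int_\Sigma\beta(Y)\theta_\Phi(Y)\,dY=\int_{\Gamma(\Sigma)}\theta_\Phi .\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{principal}}
For $B=F$ there is nothing more to prove. Otherwise put $\Phi_n=\hat f\cdot1_{|\Fd|\le q^{-n}}$. Lemma \ref{key} applies to $\hat f-\Phi_n$, and $\int_{\Gamma(\Sigma)}\theta_{\Phi_n}\to0$ by dominated convergence. It remains to show that $S(\Phi_n)\to0$. Below, implied constants are independent of $n$ and $a$.

The functions $\Phi_n$ have a common bounded support, and $\Phi_n$ is invariant under $L_{n+O(1)}$. By Section \ref{cpt}, the outer integrand of $S(\Phi_n)$ is supported in $O(n^5)$ sets $RaC$, with $a\in A^+$ and a fixed compact $C$. We show that each contributes $O(q^{-n/d})$, where $d=\deg\Fd$.

There is $Y_0\in\Sigma\cap\Fp^-$ with $\Fd(Y_0)\ne0$. Indeed, let $B$ be split. By \eqref{transverse}, $\Sigma\cap\Fp^-$ is an affine space of dimension $5$, and maps isomorphically onto the trace zero part of $\Fp^-/\Fn^-$. So its characteristic polynomials are Zariski dense among those of trace zero. The case $B=D$ follows, since after extension of scalars its $\Fp^-$ contains the one just used.

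Choose $j$ such that $L_{-j}$ contains $Y_0$ and the supports of ${}^x\hat f$ for $x\in C$. Put $\Lambda_a=\Fr^\perp\cap aL_{-j}a^{-1}$. Since $a^{-1}Y_0a\in L_{-j}$, we have $\Sigma\cap aL_{-j}a^{-1}=Y_0+\Lambda_a$. The contribution of $RaC$ is therefore
\begin{equation}\label{piece}
\ll\vol(R\bs RaC)\cdot\vol\{v\in\Lambda_a:|\Fd(Y_0+v)|\le q^{-n}\}.
\end{equation}

For any $v$ we can write $\Fd(Y_0+sv)=\Fd(Y_0)\prod_i(1-s/s_i)$, with at most $d$ factors and $s_i\in\overline F$. If $|s|=1$, $n$ is large and this has absolute value at most $q^{-n}$, then $|s-s_i|\ll q^{-n/d}$ for some $i$. So such $s$ form a subset of $\Fo^\times$ of measure $O(q^{-n/d})$. The lattice $\Lambda_a$ and its measure are invariant under $\Fo^\times$. Averaging over $s$ bounds the second factor of \eqref{piece} by $O(q^{-n/d})\vol(\Lambda_a)$.

Integrating the characteristic function of $a(1+L_1)C$ first over $R$ gives
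$$\vol(R\bs RaC)\cdot\vol(\Fr\cap aL_1a^{-1})\le\vol((1+L_1)C).$$
Poisson's formula for the characteristic function of $aL_{-j}a^{-1}$ gives $\vol(\Lambda_a)\ll\vol(\Fr\cap aL_1a^{-1})$. Hence \eqref{piece} is $O(q^{-n/d})$, and $S(\Phi_n)=O(n^5q^{-n/d})$. \qed

\medskip
Together with Lemma \ref{kostant}, this gives the trace formula for the Whittaker model:
\begin{equation}\label{whittaker}
J^\Lie(f)=\int_\Fz c_{\theta_f}(z)\,dz\qquad\text{if }B=F .
\end{equation}

\section{Proof of Theorem \ref{lie}}\label{final}
Let $B$ be a quaternion algebra. For a compactly supported quasi-character $\theta$ on $\Fg$, put $\CJ(\theta)=\int_{\Gamma(\Sigma)}\hat\theta$. By Proposition \ref{principal}, $\CJ(\theta)=J^\Lie(f)$ for \emph{any} strongly cuspidal $f$ with $\theta_f=\theta$. We must prove
\begin{equation}\label{goal}
\CJ(\theta)=I^\Lie(\theta).
\end{equation}

\subsection{The split case}\label{splitsec}
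Let $B=M_2(F)$, and let $Q$ be a parabolic subgroup of $\GL_6(F)$ of type $(3,3)$. The union $\Fq^G$ of the conjugates of $\Fq$ is closed. It consists of the $X$ for which $p_X$ is a product of two cubics over $F$.

\begin{lem}\label{split}
If $\theta$ vanishes outside $\Fq^G$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Let $\varphi$ be a test function supported outside $\Fq^G$. All its conjugates vanish on $\Fq=\Fn_Q^\perp$. By Poisson's formula, $\int_{\Fn_Q}{}^g\hat\varphi(X+Y)\,dY=0$ for all $g\in G$ and $X\in\Fm_Q$. So the orbital integrals of $\hat\varphi$ vanish at the regular semisimple elements of $\Fq^G$, and $(\varphi,\hat\theta)=(\hat\varphi,\theta)=0$. Thus $\hat\theta$ also vanishes outside $\Fq^G$.

Let $p$ be a product of two cubics, with trace zero and $\Fd(p)\ne0$. It has a root $\lambda_0$ in an extension $F'/F$ of odd degree. Write $p=\det(\lambda^3+X_1\lambda+X_0)$ in $B_p$, as in Section \ref{orbits}. The elements $1,X_0,X_1$ are linearly independent, so $\lambda_0^3+X_1\lambda_0+X_0$ is a nonzero element of $B_p\otimes F'$ of norm zero. Hence $F'$ splits $B_p$, and $B_p$ is split. By Lemma \ref{bundle}, $p$ comes from $\Sigma$.

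The set $\{\Fd=0\}$ has measure zero in $\Gamma$. It follows that $\CJ(\theta)=\int_\Gamma\hat\theta$, which is $\int_\Fz c_\theta$ by Lemma \ref{kostant}. The other terms of $I^\Lie(\theta)$ vanish, because no $t\in E\smallsetminus F$ lies in $\Fq^G$.
\end{proof}

\subsection{The elliptic case}\label{ellsec}
Fix $E$ and $t\in E\smallsetminus F$. Put $\Fg_E=M_3(E)$, $R_E=R\cap G_E$ and $\Fr_E=\Fr\cap\Fg_E$. With the character $\psi\circ\tr_{E/F}$, these are the data of the Whittaker model over $E$. Let $J_E^\Lie$ be its distribution.

Let $\omega\subset\Fg_E$ be the set of elements whose characteristic polynomial over $E$ lies in a small compact open neighbourhood of $(\lambda-t)^3$, and let $\Omega$ be the union of its $G$-conjugates. By Hensel's lemma and the Skolem-Noether theorem, $\Omega$ is defined by a compact open condition on $p_X$. Conjugation gives isomorphisms
\begin{equation}\label{descent}
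G_E\bs(G\times\omega)\simeq\Omega,\qquad R_E\bs(R\times(\Fr_E\cap\omega))\simeq\Fr\cap\Omega .
\end{equation}
For the second, conjugate the diagonal block into $E\cap\omega$ by $H$, and then conjugate the semisimple part to the diagonal by $U$. For $\omega$ small both Jacobians are constant. They equal $D^G(t)$ and $|\det(\ad t)_{\Fr/\Fr_E}|=|t-\bar t|^8$.

\begin{lem}\label{elliptic}
If $\theta$ vanishes outside $\Omega$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
For a function $\varphi$ on $\Fg$, let $\varphi_g$ be the function $1_\omega\cdot{}^g\varphi$ on $\Fg_E$. The function $\theta_E=1_\omega\theta$ is a compactly supported quasi-character on $\Fg_E$. By Theorem \ref{known}(1), $\theta_E=\theta_{f_E}$ for some strongly cuspidal $f_E$ supported in $\omega$.

Let $\mathcal S\subset G$ be the image of an analytic section over a compact open subset of $G_E\bs G$, of volume $v>0$. Define $f\in C_c^\infty(\Omega)$ by $f(s^{-1}Xs)=f_E(X)$ for $s\in\mathcal S$ and $X\in\omega$, and $f=0$ elsewhere. Then
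\begin{equation}\label{ascent}
f_{xs}={}^xf_E\quad(x\in G_E,\ s\in\mathcal S),\qquad f_g=0\quad(g\notin G_E\mathcal S).
\end{equation}

We claim that $f$ is strongly cuspidal. After conjugating, it suffices to show that $\int_{N_Q}f_{ng}(X)\,dn=0$ for all $g$, all proper parabolic subgroups $Q$, and all regular semisimple $X\in\Fm_Q\cap\omega$. The split center of $M_Q$ centralizes $X$, so it lies in $G_E$. It is not central in $G_E$, since $Z\bs T_E$ is compact. So $Q\cap G_E$ is a proper parabolic subgroup of $G_E$, with unipotent radical $N_Q\cap G_E$. The integral over this radical is already zero, by \eqref{ascent}.

For $\varphi\in C_c^\infty(\Omega)$, \eqref{descent} gives $(\varphi,{}^yf)=D^G(t)\int_{G_E\bs G}(\varphi_g,f_{gy})\,dg$. Integrate over $y\in Z\bs G$. The variable $g$ stays in a compact set, so Lemma \ref{vanish} for $G_E$ justifies changing the order of integration. By \eqref{ascent} and Theorem \ref{known}(3) for $G$ and $G_E$,
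$$(\varphi,\theta_f)=v\vol(Z\bs T_E)\,D^G(t)\int_{G_E\bs G}(\varphi_g,\theta_E)\,dg=v\vol(Z\bs T_E)\,(\varphi,\theta).$$
Thus $\theta_f=v\vol(Z\bs T_E)\,\theta$.

The second isomorphism in \eqref{descent} gives
$$J^\Lie(f)=|t-\bar t|^8\int_{R_E\bs G}\int_{\Fr_E}f_g(X)\psi(\langle\Xi,X\rangle)\,dX\,dg=|t-\bar t|^8\,v\,J_E^\Lie(f_E).$$
The unfolding is legitimate because the inner integral has compact support on $R_E\bs G$, by \eqref{ascent} and Section \ref{cpt} over $E$. Now \eqref{whittaker} over $E$ yields
$$\CJ(\theta)=\frac{|t-\bar t|^8}{\vol(Z\bs T_E)}\int_{E\cap\omega}c_\theta(t')\,dt' .$$
The set $\Omega$ meets neither $\Fz$ nor the other quadratic fields, and $E\cap\Omega$ is the disjoint union of $E\cap\omega$ and its Galois conjugate. So the right side is $I^\Lie(\theta)$.
\end{proof}

\subsection{End of the proof}
Suppose first that $\theta$ vanishes on $\Fz+\omega_k$ for some $k$. By a partition of unity on the space of polynomials, we may assume that $\theta$ is supported above an arbitrarily small neighbourhood of a polynomial $p$ which is not of the form $(\lambda-z)^6$. There are three cases.
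\begin{itemize}
\item $p$ lies outside the closed set $\{p_h^3:h\in B\}$. Then we can take $f$ with $\theta_f=\theta$ whose conjugates all vanish on $\Fr$, and both sides of \eqref{goal} are zero.
\item $p=p_h^3$, where $p_h$ has two distinct roots in $F$. Then $B$ is split, all polynomials near $p$ are products of two cubics, and Lemma \ref{split} applies.
\item $p=p_h^3$ with $p_h$ irreducible. Then Lemma \ref{elliptic} applies.
\end{itemize}

Now let $\theta$ be arbitrary, and put $\mathcal E=\CJ-I^\Lie$. By what we have just shown and \eqref{center}, for all large $k$,
$$\mathcal E(\theta)=\sum_\CO\mathcal E(\theta_{\CO,k}),\qquad\theta_{\CO,k}(z+X)=c_\CO(z)\,\hat j(\CO,X)\,1_{\omega_k}(X).$$
If $\CO$ is regular, then $B$ is split and $\theta_{\CO,k}$ is supported on split classes. So $\mathcal E(\theta_{\CO,k})=0$ by Lemma \ref{split}.

Let $\CO$ be any other orbit. For $\lambda\in F^\times$, the space $\lambda\Sigma$ is the conjugate of $\Sigma$ by $\diag(1,\lambda,\lambda^2)$. Hence $\Gamma(\Sigma)$ is stable under dilations. The space $\Fg_0$ has dimension $35$, and the measure on $\Gamma$ is homogeneous of degree $20$. So replacing a quasi-character $\theta'(z+X)$ by $\theta'(z+\lambda^{-1}X)$ multiplies $\CJ$ by $|\lambda|^{15}$. By \eqref{homog},
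$$\CJ(\theta_{\CO,k})=q^{-k(15-\dim\CO/2)}\,\CJ(\theta_{\CO,0}).$$
This tends to zero, since $\dim\CO\le28$. Also $I^\Lie(\theta_{\CO,k})\to0$: its central term is zero, and its other terms integrate a bounded function over sets whose measure tends to zero. Letting $k\to\infty$ gives $\mathcal E(\theta)=0$.

This proves Theorem \ref{lie}, and with it Theorems \ref{group} and \ref{main}. \qed

\end{document}
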